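\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{{\mathbb S}^{n-1}}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Minkowski's theorem for measures]{A short proof of Minkowski's theorem for homogeneous measures, with an application to projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minkowski's theorem recovers a convex body from its surface area measure. Livshyts extended it, for symmetric bodies, to surface area measures weighted by an even homogeneous density which is $p$-concave on a half space. We give a short self-contained proof of this extension. Existence follows from truncating an extremal body along a closed set of normals, with no approximation by polytopes and no variational formula for Wulff shapes. Uniqueness follows from one induction on the dimension, which replaces both the Borell--Brascamp--Lieb inequality and Dubuc's description of its equality cases.

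The same argument gives the affirmative part of Shephard's problem for these measures, together with its equality case.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\langle\cdot,\cdot\rangle$ is the scalar product of $\R^n$, $B_2^n$ is the unit ball, $\sfe$ is the unit sphere, and $H_k$ is the $k$-dimensional Hausdorff measure. A convex body is a compact convex set $K$ with interior points; it is symmetric if $K=-K$. The support function of a bounded set $A$ is $h_A(u)=\sup_{x\in A}\langle x,u\rangle$. For $\Omega\subset\sfe$, we write $\nu_K^{-1}(\Omega)$ for the set of points of $\partial K$ which have an outer normal in $\Omega$.

Minkowski's theorem characterizes the measures $\Omega\mapsto H_{n-1}(\nu_K^{-1}(\Omega))$, and shows that such a measure determines $K$ up to translation (see Schneider \cite{Sch}). Livshyts \cite{Liv} studied the following weighted version.

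\begin{definition}
Let $\mu$ be a measure on $\R^n$ with a Borel density $g:\R^n\to[0,\infty)$. The surface area measure of a convex body $K$ with respect to $\mu$ is given on Borel sets $\Omega\subset\sfe$ by
$$\sigma_{\mu,K}(\Omega)=\int_{\nu_K^{-1}(\Omega)}g\,dH_{n-1}.$$
\end{definition}

The density $g$ is \emph{$r$-homogeneous} if $g(sx)=s^rg(x)$ for all $x$ and all $s>0$. It is \emph{$p$-concave} on a convex set if
$$g((1-t)x+ty)\geq\big((1-t)g(x)^p+tg(y)^p\big)^{1/p}$$
for all $t\in(0,1)$ and all $x,y$ in that set with $g(x)g(y)>0$. For $p=0$ the right hand side means $g(x)^{1-t}g(y)^t$. Our aim is a simple proof of the main result of \cite{Liv}.

\begin{theorem}[Livshyts]\label{main}
Let $r\geq0$ and $n+r>1$. Let $\mu$ be a non-zero measure on $\R^n$ whose density $g$ is even, $r$-homogeneous, and $p$-concave on some half space for some $p\geq0$. Let $\varphi$ be a finite even Borel measure on $\sfe$ which is not concentrated on a great subsphere. Then there is a symmetric convex body $K$ with
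$$\sigma_{\mu,K}=\varphi.$$
If $L$ is another such body, then $\mu(K\Delta L)=0$.
\end{theorem}

In \cite{Liv} it is also assumed that $\supp\varphi\subset\inte(\supp g)$. We need only the consequence $\mu\neq0$ (see Remark \ref{nonzero}). The condition $n+r>1$ is implicit in \cite{Liv}. It excludes only the case $n=1$, $r=0$, where $\sigma_{\mu,K}$ does not depend on $K$ and the statement fails.

Livshyts proves existence for polytopes, and then passes to the limit using an isoperimetric inequality and the weak continuity of $\sigma_{\mu,K}$. Kryvonos and Langharst \cite{KL} gave a direct variational proof for a large class of continuous densities, with no condition on supports. It rests on a weighted form of Aleksandrov's variational formula, which they derive from the differentiation of radial functions of Wulff shapes by Huang, Lutwak, Yang and Zhang \cite{HLYZ}. Huang and Li \cite{HL} recently extended that formula to homogeneous Borel densities. For uniqueness, both \cite{Liv} and \cite{KL} rely on Milman and Rotem \cite{MR}, and hence on the Borell--Brascamp--Lieb inequality and on Dubuc's theorem \cite{Dub} about its equality cases. Balogh and Krist\'aly \cite{BK} treat these equality cases by optimal transport.

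The proof below uses none of these results. For existence we keep Minkowski's extremal problem, but compare the extremal body only with its own truncations. An inclusion of sets gives $\varphi\leq\sigma_{\mu,K}$. Equality is then automatic, because $h_K$ has the same integral against both measures. We are not aware of an earlier use of this shortcut.

For uniqueness we use only the log-concavity of $g$ on a half space, so that no dimensional exponents have to be tracked. We run the proof of the Brunn--Minkowski theorem by Kneser and S\"uss \cite{KS} (see \cite[Section 7.1]{Sch}), including their use of centroids, with the weight $g$ inserted. The resulting Lemma \ref{slice} is a known special case of the theorems of Pr\'ekopa \cite{Pre} and Dubuc. Its parametrization by mass is also standard in proofs of the Pr\'ekopa--Leindler inequality (see Gardner \cite{Gar}), and Bucur and Fragal\`a \cite{BF} studied near-equality in that inequality through one-dimensional marginals. The point is that this special case is enough, and that it can be proved from scratch in half a page.

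We also recover the application to Shephard's problem. The $\mu$-projection function of \cite{Liv} is
$$P_{\mu,K}(\theta)=\frac n2\int_0^1\int_{\sfe}|\langle\theta,u\rangle|\,d\sigma_{\mu,tK}(u)\,dt.$$
A convex body $L$ is a \emph{projection body} if $h_L(u)=\int_{\sfe}|\langle\theta,u\rangle|\,d\eta(\theta)$ for some finite non-negative measure $\eta$. The inequality in the next theorem is due to Livshyts.

\begin{theorem}\label{shephard}
Let $\mu$ be as in Theorem \ref{main}, let $K$ be a symmetric convex body, and let $L$ be a projection body. If $P_{\mu,K}\leq P_{\mu,L}$ on $\sfe$, then $\mu(K)\leq\mu(L)$, with equality only if $\mu(K\Delta L)=0$.
\end{theorem}

Section 2 contains the preliminaries. In Section 3 we prove a comparison principle for symmetric bodies. Theorem \ref{main} is proved in Section 4, and Theorem \ref{shephard} in Section 5.

\section{Preliminaries}

From now on $\mu$ and $g$ are as in Theorem \ref{main}, and
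$$N=n+r>1.$$
Thus $\mu(sE)=s^N\mu(E)$ for every Borel set $E$ and every $s>0$.

\subsection{The support of the density.}

\begin{lemma}\label{cone}
There is a non-empty open convex cone $C$, disjoint from $-C$, such that $\log g$ is finite and concave on $C$, and $\mu$ is concentrated on $C\cup(-C)$.
\end{lemma}

\begin{proof}
For $p\geq0$ the $p$-mean dominates the geometric mean. Hence
\begin{equation}\label{lc}
g((1-t)x+ty)\geq g(x)^{1-t}g(y)^t,\qquad 0<t<1,
\end{equation}
on some half space $\{\langle\cdot,v\rangle>c\}$. This inequality is unchanged when $x$ and $y$ are dilated by a common factor, so it holds on $\{\langle\cdot,v\rangle>0\}$. Therefore $D=\{x:\langle x,v\rangle>0,\ g(x)>0\}$ is a convex cone, and $g$ vanishes outside $D\cup(-D)\cup v^\perp$. Take $C=\inte D$. The sets $\partial D$ and $v^\perp$ are Lebesgue null, and $C\neq\varnothing$ because $\mu\neq0$.
\end{proof}

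A finite concave function on $C$ has an affine majorant, so $g$ is bounded on bounded subsets of $C$. It follows that $0<\mu(K)<\infty$ for every symmetric convex body $K$.

\begin{remark}\label{nonzero}
If $\mu=0$, the convex set $D$ has empty interior, so $\supp g$ lies in finitely many hyperplanes. The support assumption of \cite{Liv} rules this out.
\end{remark}

\subsection{Polar coordinates with respect to a convex body.}

Let $K$ be a symmetric convex body. At $H_{n-1}$-almost every $y\in\partial K$ the outer unit normal $n_y$ is unique \cite[Theorem 2.2.5]{Sch}. The map $(s,y)\mapsto sy$ is a locally Lipschitz bijection from $(0,\infty)\times\partial K$ onto $\R^n\setminus\{0\}$, with Jacobian $s^{n-1}\langle y,n_y\rangle=s^{n-1}h_K(n_y)$ almost everywhere. Since $g(sy)=s^rg(y)$, for every Borel set $E$ we get
\begin{equation}\label{polar}
\mu(E)=\int_{\partial K}\left(\int_0^\infty 1_E(sy)\,s^{N-1}ds\right)h_K(n_y)\,g(y)\,dH_{n-1}(y).
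\end{equation}
Taking $E=K$ gives
\begin{equation}\label{vol}
N\mu(K)=\int_{\sfe}h_K\,d\sigma_{\mu,K}.
\end{equation}
In particular, $\sigma_{\mu,K}$ is finite. If $M$ is another symmetric convex body, then $sy\in M$ implies $s\,h_K(n_y)=\langle sy,n_y\rangle\leq h_M(n_y)$. So taking $E=M$ gives
\begin{equation}\label{upper}
N\mu(M)\leq\int_{\sfe}\left(\frac{h_M}{h_K}\right)^Nh_K\,d\sigma_{\mu,K}.
\end{equation}

\section{Log-concavity and a comparison principle}

\subsection{Log-concavity and its equality case.}

We write $\mu_k(A)=\int_Ag\,dH_k$, so that $\mu_n=\mu$ and $\mu_0(\{x\})=g(x)$.

\begin{lemma}\label{slice}
Let $0\leq k\leq n$ and $0<t<1$. Let $A,B\subset C$ be non-empty bounded convex sets which are relatively open in two translates of the same $k$-dimensional subspace. Then $M=(1-t)A+tB$ satisfies
$$\mu_k(M)\geq\mu_k(A)^{1-t}\mu_k(B)^t.$$
If $k=n$ and equality holds, then $\overline A=\overline B+z$ for some $z\in\R^n$.
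\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is (\ref{lc}). Let $k\geq1$, and fix a unit vector $u$ in the subspace. Let $\alpha(s)$, $\beta(s)$, $\gamma(s)$ be the $\mu_{k-1}$-measures of the sections of $A$, $B$, $M$ by the hyperplane $\{\langle\cdot,u\rangle=s\}$. The induction hypothesis, applied to a section of $A$ and a section of $B$, gives
$$\gamma((1-t)s_0+ts_1)\geq\alpha(s_0)^{1-t}\beta(s_1)^t.$$
Applied to two sections of $A$, it shows that $\alpha$ is log-concave. Hence $\alpha$ is positive and continuous on the open interval $\{\langle x,u\rangle:x\in A\}$, and likewise for $\beta$ and $B$.

For $\tau\in(0,1)$, define $a(\tau)$ and $b(\tau)$ by
$$\int_{-\infty}^{a(\tau)}\alpha(s)\,ds=\tau\mu_k(A),\qquad\int_{-\infty}^{b(\tau)}\beta(s)\,ds=\tau\mu_k(B).$$
These are increasing $C^1$ functions with $\alpha(a)a'=\mu_k(A)$ and $\beta(b)b'=\mu_k(B)$. The substitution $s=(1-t)a(\tau)+tb(\tau)$ and the arithmetic-geometric mean inequality give
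\begin{align*}
\mu_k(M)=\int_\R\gamma(s)\,ds&\geq\int_0^1\alpha(a)^{1-t}\beta(b)^t\,\big((1-t)a'+tb'\big)\,d\tau\\
&\geq\int_0^1\big(\alpha(a)a'\big)^{1-t}\big(\beta(b)b'\big)^t\,d\tau=\mu_k(A)^{1-t}\mu_k(B)^t.
\end{align*}

Suppose that $k=n$ and equality holds. Then $a'=b'$, so $a-b$ is constant. Its limit as $\tau\to1$ therefore equals its mean:
$$h_A(u)-h_B(u)=\int_0^1(a-b)\,d\tau=\langle z,u\rangle,\qquad z=\frac{\int_Ax\,d\mu}{\mu(A)}-\frac{\int_Bx\,d\mu}{\mu(B)}.$$
Since $u\in\sfe$ was arbitrary, $\overline A=\overline B+z$.
\end{proof}

\begin{corollary}\label{strict}
For symmetric convex bodies $K,L$ and $0<t<1$,
$$\mu((1-t)K+tL)\geq\mu(K)^{1-t}\mu(L)^t,$$
with equality only if $\mu(K\Delta L)=0$.
\end{corollary}

\begin{proof}
Every symmetric body has half of its measure in $C$. So the inequality follows from Lemma \ref{slice} with $A=C\cap\inte K$ and $B=C\cap\inte L$, and equality implies
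$$K\cap\overline C=(L\cap\overline C)+z$$
for some $z$. Both $K\cap\overline C$ and $L\cap\overline C$ contain the origin, so $\pm z\in\overline C$, and thus $\R z\subset\overline C$. Intersecting with $\R z$, we get $K\cap\R z=(L\cap\R z)+z$. The left hand side is centered at $0$ and the right hand side at $z$, so $z=0$. Hence $K$ and $L$ agree on $C$, and by symmetry on $-C$.
\end{proof}

\subsection{The comparison principle.}

The next statement takes the place of Minkowski's first inequality. Its reduction to Corollary \ref{strict} by concavity is a classical device, which Milman and Rotem \cite{MR} trace to Bonnesen.

\begin{proposition}\label{compare}
Let $K$ and $L$ be symmetric convex bodies such that
$$\int_{\sfe}h_L\,d\sigma_{\mu,K}\leq\int_{\sfe}h_L\,d\sigma_{\mu,L}\qquad\text{and}\qquad\mu(K)\geq\mu(L).$$
Then $\mu(K\Delta L)=0$.
\end{proposition}

\begin{proof}
Choose $\lambda\geq1$ with $\mu(K)=\lambda^N\mu(L)$, and put $M_t=(1-t)K+t\lambda L$. By Corollary \ref{strict}, applied to pairs of these bodies, the function $\psi(t)=\log\big(\mu(M_t)/\mu(K)\big)$ is concave on $[0,1]$. It vanishes at both endpoints, so $\psi\geq0$.

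On the other hand, $h_{M_t}=h_K+t(\lambda h_L-h_K)$. As $t\to0^+$, (\ref{upper}), (\ref{vol}) and the hypothesis give
\begin{align*}
\mu(M_t)&\leq\mu(K)+t\int_{\sfe}(\lambda h_L-h_K)\,d\sigma_{\mu,K}+O(t^2)\\
&\leq\mu(K)+tN(\lambda-\lambda^N)\mu(L)+O(t^2).
\end{align*}
Since $\psi\geq0$ and $N>1$, this forces $\lambda=1$ and $\psi(t)=O(t^2)$. By concavity,
$$0\leq\psi(1/2)\leq\lim_{t\to0^+}\frac{\psi(t)}{2t}=0.$$
So equality holds in Corollary \ref{strict} for $K$, $L$ and $t=1/2$.
\end{proof}

\section{Minkowski's theorem for measures}

\subsection{Proof of uniqueness in Theorem \ref{main}.}

Suppose that $\sigma_{\mu,K}=\sigma_{\mu,L}$. Label the two bodies so that $\mu(K)\geq\mu(L)$, and apply Proposition \ref{compare}. \qed

\subsection{Proof of existence in Theorem \ref{main}.}

Put $\Phi(M)=\int_{\sfe}h_M\,d\varphi$. We minimize the dilation invariant ratio $\Phi(M)/\mu(M)^{1/N}$ over symmetric convex bodies $M$.

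Since $\varphi$ is not concentrated on a great subsphere, there is $c>0$, depending only on $\varphi$, such that
$$\Phi(M)\geq\int_{\sfe}|\langle x,u\rangle|\,d\varphi(u)\geq c|x|\qquad\text{for all }x\in M.$$
Hence a minimizing sequence $M_j$ with $\mu(M_j)=1$ is bounded. By Blaschke's selection theorem, we may assume that it converges in the Hausdorff metric to a symmetric compact convex set $K$. Then $\Phi(M_j)\to\Phi(K)$. For each $\delta>0$ the set $K+\delta B_2^n$ contains some $M_j$, and letting $\delta\to0$ gives $\mu(K)\geq1$. Thus $K$ has interior points and is a minimizer. As $N>1$, we may dilate $K$ so that $\Phi(K)=N\mu(K)$. By (\ref{vol}), this means that
\begin{equation}\label{mass}
\int_{\sfe}h_K\,d\varphi=N\mu(K)=\int_{\sfe}h_K\,d\sigma_{\mu,K}.
\end{equation}

Let $\Omega\subset\sfe$ be non-empty, closed and symmetric. For $0<\epsilon<1$, truncate $K$ in the directions of $\Omega$:
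$$q(x)=\max_{u\in\Omega}\frac{\langle x,u\rangle}{h_K(u)},\qquad K_\epsilon=\{x\in K:\ q(x)\leq1-\epsilon\}.$$
The function $q$ is a seminorm with $q\leq1$ on $K$, and $K_\epsilon$ is a symmetric convex body. We have $h_{K_\epsilon}\leq h_K$ everywhere and $h_{K_\epsilon}\leq(1-\epsilon)h_K$ on $\Omega$, so
\begin{equation}\label{gain}
\Phi(K_\epsilon)\leq\Phi(K)-\epsilon\int_\Omega h_K\,d\varphi.
\end{equation}
If $y\in\partial K$, $s>0$ and $sy\in K\setminus K_\epsilon$, then $1-\epsilon<s\leq1$ and $q(y)>1-\epsilon$. As $\epsilon\to0$, the sets $Y_\epsilon=\{y\in\partial K:q(y)>1-\epsilon\}$ decrease to $\{y\in\partial K:q(y)=1\}=\nu_K^{-1}(\Omega)$. Therefore, by (\ref{polar}),
\begin{equation}\label{loss}
\mu(K\setminus K_\epsilon)\leq\epsilon\int_{Y_\epsilon}h_K(n_y)\,g(y)\,dH_{n-1}(y)=\epsilon\int_\Omega h_K\,d\sigma_{\mu,K}+o(\epsilon).
\end{equation}
Combining (\ref{gain}), the minimality of $K$, and (\ref{loss}), we obtain
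\begin{align*}
1-\frac{\epsilon}{N\mu(K)}\int_\Omega h_K\,d\varphi&\geq\frac{\Phi(K_\epsilon)}{\Phi(K)}\geq\left(\frac{\mu(K_\epsilon)}{\mu(K)}\right)^{1/N}\\
&\geq1-\frac{\epsilon}{N\mu(K)}\int_\Omega h_K\,d\sigma_{\mu,K}+o(\epsilon).
\end{align*}
Hence
\begin{equation}\label{dom}
\int_\Omega h_K\,d\varphi\leq\int_\Omega h_K\,d\sigma_{\mu,K}.
\end{equation}

By inner regularity, (\ref{dom}) holds for every symmetric Borel set $\Omega$. It then also holds for the complement of $\Omega$, so by (\ref{mass}) it is an equality. The measures $h_K\,d\varphi$ and $h_K\,d\sigma_{\mu,K}$ are even and agree on symmetric sets, so they coincide. Since $h_K>0$, we conclude that $\sigma_{\mu,K}=\varphi$. \qed

\begin{remark}
The existence proof is independent of Section 3, and it uses concavity only to know that $\mu$ is locally finite. It applies unchanged to every non-zero locally finite measure with an even $r$-homogeneous Borel density, provided that $n+r>1$.
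\end{remark}

\section{Application to Shephard's problem}

\begin{proof}[Proof of Theorem \ref{shephard}]
By homogeneity, $\sigma_{\mu,tK}=t^{N-1}\sigma_{\mu,K}$, so
$$P_{\mu,K}(\theta)=\frac{n}{2N}\int_{\sfe}|\langle\theta,u\rangle|\,d\sigma_{\mu,K}(u),$$
and likewise for $L$. Let $\eta$ be the measure which represents $h_L$. By Fubini's theorem,
$$\int_{\sfe}h_L\,d\sigma_{\mu,K}=\frac{2N}{n}\int_{\sfe}P_{\mu,K}\,d\eta\leq\frac{2N}{n}\int_{\sfe}P_{\mu,L}\,d\eta=\int_{\sfe}h_L\,d\sigma_{\mu,L}.$$
By Proposition \ref{compare}, either $\mu(K)<\mu(L)$ or $\mu(K\Delta L)=0$.
\end{proof}

\end{document}
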